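\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[First letters and pattern avoidance]{First letters and pattern avoidance in words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count pattern avoiding words by sorting them according to their first letter. For the pattern $12\cdots(\ell+1)$ the resulting recurrence is solved by a Wronskian, and Regev's asymptotic formula is read off from its leading coefficient. The proof is self-contained and needs neither tableaux nor the hook-length formula. For permutation patterns of length three the first letter leads straight to the Catalan equation, and hence to the exact formula of Burstein and of Br\"and\'en and Mansour.
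\end{abstract}
\maketitle

\noindent{\sc 2020 Mathematics Subject Classification}: 05A05, 05A15, 05A16.

\section{Introduction}
This paper concerns the number of words over a fixed alphabet that avoid a given pattern. Br\"and\'en and Mansour \cite{BM} used finite automata to find its order of growth for every pattern, its precise asymptotics for increasing patterns, and its exact value for permutation patterns of length three. We give short proofs of all three results from first principles.

Write $[k]=\{1,\ldots,k\}$. A {\em pattern} is a word $p$ whose set of letters is $[d]$ for some $d\geq1$. A word {\em contains} $p$ if it has a subsequence order-isomorphic to $p$, with equal letters corresponding to equal letters, and {\em avoids} $p$ otherwise. The set of words in $[k]^n$ avoiding $p$ is denoted by $[k]^n(p)$. Increasing always means strictly increasing, and $a_n\simeq b_n$ means $a_n/b_n\to1$.

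The subject goes back to Regev \cite{Regev} and Burstein \cite{Burstein}. The following theorem on the pattern $p_\ell=12\cdots(\ell+1)$ is our main concern.

\begin{theorem}[Regev]\label{regev}
Fix $k\geq\ell\geq1$. As $n\to\infty$,
$$
|[k]^n(p_\ell)|\simeq
\frac{n^{\ell(k-\ell)}\,\ell^{\,n}}
{\ell^{\ell(k-\ell)}\prod_{i=1}^{\ell}\prod_{j=1}^{k-\ell}(i+j-1)}.
$$
\end{theorem}

Regev turns the count into a sum over tableaux, by the Schensted--Knuth correspondence, and estimates that sum. The proof in \cite{BM} determines the states of the automaton, identifies their order with an interval of Young's lattice, and counts the maximal chains by the hook-length formula. One may also start from the Toeplitz determinant of Gessel \cite{Gessel} and Tracy and Widom \cite{TW}, which is derived from the Schensted--Knuth correspondence and the Jacobi--Trudi and Cauchy--Binet identities.

Our proof needs none of these tools. We write down a Wronskian and check, by one telescoping sum, that it satisfies the first letter recurrence. The constant is then a Vandermonde determinant. The recurrence itself is Schensted's insertion into the first row \cite{Schensted}, and is the transition rule of \cite[Lemma~4.1]{BM}. Checking a determinant against a recurrence by row operations is an idea familiar from Sch\"utz's solution of the exclusion process \cite{Schutz}. Bousquet-M\'elou \cite{MBM} solved a related recurrence for permutations by the kernel method.

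Let $C(z)=\sum_i C_iz^i$ be the generating function of the Catalan numbers, that is, the power series satisfying $C=1+zC^2$. The next result is due to Burstein \cite{Burstein}; the form given here is that of \cite[Theorem~4.7]{BM}.

\begin{theorem}[Burstein, Br\"and\'en--Mansour]\label{three}
Let $p$ be a permutation of length three. For $n,k\geq0$,
$$
|[k+2]^n(p)|=\sum_{i,r\geq0}2^{n-r}C_i\binom{i}{r-i}\binom nr\binom ki .
$$
The series $F=\sum_{n,k\geq0}|[k+2]^n(p)|x^ky^n$ satisfies
\begin{equation}\label{quad}
x(1-x)y(1-y)F^2-(1-x)(1-2y)F+1=0,
\end{equation}
and is equal to
\begin{equation}\label{cat}
\frac{1}{(1-x)(1-2y)}\,C\!\left(\frac{xy(1-y)}{(1-x)(1-2y)^2}\right).
\end{equation}
\end{theorem}

The combinatorial proof in \cite{BM} passes from words to segmented tableaux, then to primitive ones, and finally to standard ones. Other approaches to these patterns are found in \cite{FM,Mansour}. We get \eqref{quad} by cutting a $231$-avoiding word at one place, as is classically done for permutations \cite[Section~2.2.1]{Knuth}.

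\subsection{Organization of the paper}
Section~\ref{prelim} holds two elementary lemmas. In Section~\ref{general} we prove the growth theorem for an arbitrary pattern. The idea there is that of \cite{BM}; we only replace the transfer matrix and the sum over paths by an induction. The proofs of Theorems~\ref{regev} and~\ref{three} are in Section~\ref{increasing}. They are independent of each other, and of all that precedes them except Lemma~\ref{wr}. Section~\ref{further} records two consequences and a problem. Citations serve only as credit; no proof depends on them.

\section{Definitions and preliminary results}\label{prelim}
The {\em Wronskian} of power series $g_1,\ldots,g_\ell$ in $t$ is
$$
\Wr(g_1,\ldots,g_\ell)=\det\bigl(g_i^{(j-1)}\bigr)_{i,j=1}^{\ell}.
$$
It is linear in each argument and vanishes when two arguments coincide. We recall three standard properties.

\begin{lemma}\label{wr}\leavevmode
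\begin{itemize}
\item[(a)] $\Wr(g_1,\ldots,g_\ell)'=\sum_{i}\Wr(g_1,\ldots,g_i',\ldots,g_\ell)$.
\item[(b)] $\Wr(e^tg_1,\ldots,e^tg_\ell)=e^{\ell t}\Wr(g_1,\ldots,g_\ell)$.
\item[(c)] If $m\geq0$ and each $g_i$ is a polynomial with leading term $c_it^{m+i-1}$, then $\Wr(g_1,\ldots,g_\ell)$ has leading term $t^{\ell m}\prod_i c_i\,(i-1)!$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), differentiate row by row. Part (b) follows from Leibniz' rule and column operations. In (c), entry $(i,j)$ has degree at most $m+i-j$, so the determinant has degree at most $\ell m$. With $x_i=m+i-1$, the coefficient of $t^{\ell m}$ is $\prod_ic_i$ times the Vandermonde determinant
$$
\det\bigl(x_i(x_i-1)\cdots(x_i-j+2)\bigr)=\prod_{i<j}(x_j-x_i)=\prod_i(i-1)!.\qedhere
$$
\end{proof}

The remaining definitions are needed only in Section~\ref{general}. Fix a pattern $p$ with $d$ distinct letters and an integer $k\geq d-1$, and consider words over $[k]$. A {\em state} is a set
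$$
R(v)=\{w: vw\text{ avoids }p\},
$$
where $v$ avoids $p$. The states correspond to the final states of the automaton in \cite{BM}. Each contains the empty word $\e$. For a state $R$ and a letter $a$, the set $R_a=\{w:aw\in R\}$ is empty or a state. We call $a$ a {\em loop} at $R$ if $R_a=R$. A {\em path} is a sequence of states, each obtained from its predecessor $R$ as $R_a$ with $a$ not a loop. It is {\em simple} if it starts at $R(\e)$.

\begin{lemma}\label{states}
There are finitely many states, and $R_a\subseteq R$ for all $R$ and $a$. No state has more than $d-1$ loops, and $R(\e)$ has exactly $d-1$.
\end{lemma}
\begin{proof}
The state $R(v)$ is determined by the set of subsequences of $v$ that are no longer than $p$, and deleting a letter preserves avoidance. This proves the first two claims. Every word spelled with loops at $R$ lies in $R$, and $d$ loops would suffice to spell a copy of $p$. Finally, if $p$ begins with $c$, then every occurrence of $p$ begins with one of the $k-d+1$ letters $c,\ldots,k-d+c$. The other $d-1$ letters are loops at $R(\e)$.
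\end{proof}

\section{First letter method}\label{general}
The following is \cite[Theorem~3.2]{BM}. The case $d=1$ is degenerate, since then no long word avoids $p$.

\begin{theorem}[Br\"and\'en--Mansour]\label{growth}
Let $p$ have $d\geq2$ distinct letters and let $k\geq d-1$. Suppose that the largest number of states with $d-1$ loops on a simple path is $M+1$. Then, for some constant $K>0$,
$$
|[k]^n(p)|\simeq Kn^M(d-1)^n\qquad(n\to\infty).
$$
\end{theorem}
\begin{proof}
Put $q=d-1$. For a state $R$, let $G_R(y)$ count its words by length, let $\lambda\leq q$ be its number of loops, and let $\mu(R)$ be the largest number of states with $q$ loops on a path starting at $R$. Sorting by first letter gives
\begin{equation}\label{first}
(1-\lambda y)\,G_R=1+y\sum_{a:\ \emptyset\neq R_a\subsetneq R}G_{R_a}.
\end{equation}
We show, by induction with respect to inclusion, that $G_R$ is rational with poles among $1,1/2,\ldots,1/q$, and that $(1-qy)^{\mu(R)}G_R$ has a finite positive limit as $y\uparrow1/q$.

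By positivity there is no cancellation on the right of \eqref{first}. So the right side has these properties, with exponent $\max_a\mu(R_a)$, or $0$ if the sum is empty. Division by $1-\lambda y$ raises the exponent by one if $\lambda=q$ and leaves it unchanged otherwise. In both cases it becomes $\mu(R)$.

By Lemma~\ref{states} we have $\mu(R(\e))=M+1\geq1$. Thus $G_{R(\e)}$ has a pole of order $M+1$ at $1/q$, and all its other poles are farther from the origin. Partial fractions finish the proof.
\end{proof}

\section{The increasing patterns}\label{increasing}
Let $s=(s_1<\cdots<s_\ell)$ be a sequence of positive integers, and put $s_0=0$. Denote by $N_s(n)$ the number of words $w$ of length $n$ over the positive integers such that $s_1\cdots s_\ell w$ avoids $p_\ell$. No letter of such a $w$ exceeds $s_\ell$. Moreover
\begin{equation}\label{top}
N_s(n)=|[k]^n(p_\ell)|\qquad\text{when }s=(k-\ell+1,\ldots,k),
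\end{equation}
because an increasing word over $[k]$ that begins with a letter of this $s$ has length at most $\ell$.

\begin{lemma}\label{rec}
We have $N_s(0)=1$ and
$$
N_s(n+1)=\sum_{i=1}^{\ell}\ \sum_{a=s_{i-1}+1}^{s_i}
N_{(s_1,\ldots,s_{i-1},a,s_{i+1},\ldots,s_\ell)}(n).
$$
\end{lemma}
\begin{proof}
For $1\leq b\leq\infty$ let $L_b(u)$ be the greatest length of an increasing subsequence of $u$ with all letters below $b$. Whether $uw$ avoids $p_\ell$ depends on $u$ only through the numbers $L_b(u)$. If $s_{i-1}<a\leq s_i$, these numbers agree for
$$
u=s_1\cdots s_\ell\,a\qquad\text{and}\qquad u=s_1\cdots s_{i-1}\,a\,s_{i+1}\cdots s_\ell .
$$
Indeed, for both words they equal $L_b(s)$ when $b\leq a$, and $\max(i,L_b(s))$ when $b>a$. Now sort the words counted by $N_s(n+1)$ by their first letter $a$.
\end{proof}

For integers $i,a\geq0$ define
$$
f_{i,a}(t)=[z^{a-1}]\,(1-z)^{i-2}e^{t/(1-z)},
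$$
where $[z^r]$ extracts the coefficient of $z^r$; in particular $f_{i,0}=0$. Differentiating in $t$ and taking partial sums in $a$ have the same effect, since both divide the series in $z$ by $1-z$. So for $i\geq1$,
\begin{equation}\label{key}
f_{i,b}'=f_{i-1,b}=\sum_{a=1}^{b}f_{i,a}.
\end{equation}

\begin{theorem}\label{wronskian}
For every $s$,
$$
\sum_{n\geq0}N_s(n)\frac{t^n}{n!}=\Wr(f_{1,s_1},f_{2,s_2},\ldots,f_{\ell,s_\ell}).
$$
\end{theorem}
\begin{proof}
Call the right side $W_s(t)$. At $t=0$ the entry $(i,j)$ of the determinant is $[z^{s_i-1}](1-z)^{i-j-1}$. This is $1$ for $j=i$, and $0$ for $j<i$ because $s_i\geq i$. Hence $W_s(0)=1$. Next, \eqref{key} gives
$$
\sum_{a=s_{i-1}+1}^{s_i}f_{i,a}=f_{i,s_i}'-f_{i-1,s_{i-1}}.
$$
Use this sum as the $i$th argument of $W_s$. The subtracted term contributes nothing, since it repeats the preceding argument, or is zero if $i=1$. Summing over $i$ and applying Lemma~\ref{wr}(a), we get
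$$
\sum_{i=1}^{\ell}\ \sum_{a=s_{i-1}+1}^{s_i}
W_{(s_1,\ldots,s_{i-1},a,s_{i+1},\ldots,s_\ell)}=W_s'.
$$
So the numbers $W_s^{(n)}(0)$ obey the initial condition and the recurrence of Lemma~\ref{rec}, and they equal $N_s(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regev}]
Let $m=k-\ell$. For $a\geq1$ the function
$$
e^{-t}f_{i,a}(t)=[z^{a-1}]\,(1-z)^{i-2}e^{tz/(1-z)}
$$
is a polynomial with leading term $t^{a-1}/(a-1)!$. Take $s_i=m+i$ in Theorem~\ref{wronskian}. By \eqref{top} and Lemma~\ref{wr}(b),(c),
\begin{equation}\label{poly}
\sum_{n\geq0}|[k]^n(p_\ell)|\frac{t^n}{n!}=e^{\ell t}P(t),
\end{equation}
where $P$ is a polynomial with leading term
$$
t^{\ell m}\prod_{i=1}^{\ell}\frac{(i-1)!}{(m+i-1)!}
=\frac{t^{\ell m}}{\prod_{i=1}^{\ell}\prod_{j=1}^{m}(i+j-1)}.
$$
The coefficient of $t^n/n!$ in $t^re^{\ell t}$ is $n(n-1)\cdots(n-r+1)\ell^{n-r}\simeq(n/\ell)^r\ell^n$. Thus the term $r=\ell m$ dominates, which proves the theorem.
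\end{proof}

\begin{example}
For $\ell=2$ and $k=3$ we find $P=\Wr(1+t,\ t+t^2/2)=1+t+t^2/2$, so that $|[3]^n(123)|=2^n+n2^{n-1}+\binom n22^{n-2}$.
\end{example}

\subsection{Patterns of length three}
We first show that the choice of pattern is immaterial. The argument is the bijection of Simion and Schmidt \cite{SS}; for its extension to words see \cite[Theorem~4.8]{BM} and \cite{Myers}.

\begin{lemma}\label{ss}
The number $|[k]^n(p)|$ is the same for all six permutations $p$ of length three.
\end{lemma}
\begin{proof}
By reversing words and reversing the order of the alphabet, it is enough to compare $123$ with $132$. Put two words in the same class if they are rearrangements of each other and have the same prefix minima $m_i=\min(w_1,\ldots,w_i)$, attained ($w_i=m_i$) at the same positions. We claim that each class has exactly one word avoiding $123$, its lexicographically largest, and exactly one avoiding $132$, its smallest.

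If $w$ contains $123$, there are $i<j$ with $m_i<w_i<w_j$. If it contains $132$, there are $i<j$ with $m_i<w_j<w_i$. In either case both letters exceed $m_i\geq m_j$, so exchanging them keeps the word in its class. The exchange makes the word larger in the first case and smaller in the second. Hence the two extreme words avoid the respective patterns.

Conversely, let $w<w'$ lie in one class and first differ at position $i$. Then $m_i<w_i<w_i'$. The letter $w_i'$ occurs later in $w$, and $w_i$ occurs later in $w'$. So $w$ contains $123$ and $w'$ contains $132$.
\end{proof}

\begin{lemma}\label{cut}
For $k\geq1$ the series $h_k=\sum_n|[k]^n(231)|y^n$ satisfy
$$
h_k=1+y(1-y)\sum_{a=1}^{k}h_ah_{k+1-a}.
$$
\end{lemma}
\begin{proof}
A word with first letter $a$ factors uniquely as $auv$, where $u$ is a word over $[a]$ and $v$ is empty or begins with a letter above $a$. If the word avoids $231$, then so do $u$ and $v$, and $v$ has no letter below $a$.

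These conditions are also sufficient. An occurrence of $231$ that begins in $au$ ends with a letter below $a$, and so lies in $au$. Its first letter is not its largest, so it lies in $u$. Any other occurrence lies in $v$.

The choices for $u$ are counted by $h_a$. The $231$-avoiding words over $\{a,\ldots,k\}$ are counted by $h_{k+1-a}$, and those beginning with $a$ by $yh_{k+1-a}$, since the least letter cannot begin an occurrence. So the choices for $v$ are counted by $(1-y)h_{k+1-a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By Lemma~\ref{ss}, $F=\sum_{k\geq2}h_kx^{k-2}$. Since $h_1=1/(1-y)$, for $k\geq2$ the terms $a=1$ and $a=k$ in Lemma~\ref{cut} each contribute $yh_k$. Multiplying by $x^{k-2}$ and summing, we obtain
$$
(1-2y)F=\frac1{1-x}+xy(1-y)F^2,
$$
which is \eqref{quad}. It says that $G=(1-x)(1-2y)F$ satisfies $G=1+zG^2$, where $z$ is the argument of $C$ in \eqref{cat}. Hence $G=C(z)$, proving \eqref{cat}. Finally, expanding the powers of $y(1-y)=y(1-2y)+y^2$ by the binomial theorem gives
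$$
F=\sum_{i,r\geq0}C_i\binom{i}{r-i}\frac{x^i}{(1-x)^{i+1}}\,\frac{y^r}{(1-2y)^{r+1}}.
$$
The coefficient of $x^ky^n$ is the stated sum.
\end{proof}

\section{Further results and open problems}\label{further}
Identity \eqref{poly} is exact. It shows that $\ell^{-n}|[k]^n(p_\ell)|$ is a polynomial in $n$, as was observed in \cite{BM}, and it gives every lower order term in Theorem~\ref{regev} through a single $\ell\times\ell$ determinant.

Lemma~\ref{cut} can also be summed without separating the extreme terms. The series $H=\sum_{k\geq1}h_kx^{k-1}$ satisfies $H=(1-x)^{-1}+y(1-y)H^2$, so $(1-x)H=C\bigl(y(1-y)/(1-x)\bigr)$. Therefore, for $k\geq1$,
$$
|[k]^n(123)|=\sum_{i=0}^{n}(-1)^{n-i}C_i\binom{i}{n-i}\binom{k+i-1}{i}.
$$
A different single sum was found by Kasraoui \cite{Kasraoui}.

For $1234$ the exponent $M$ in Theorem~\ref{growth} is $3(k-3)$. For $1324$ the computations in \cite{BM} give $M=3,7,11,16$ when $k=4,5,6,7$.

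\begin{problem}
Determine $M$ and $K$ for the pattern $1324$ as functions of $k$.
\end{problem}

\end{document}
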